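\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\inv}{^{-1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\title{Lattices in Envelopes of Solvable Groups of Finite Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caplinger proved that lattices in the group of orientation-preserving isometries of the model space of $\BS(1,n)$ are uniform and are again Baumslag-Solitar groups. We extend this to arbitrary ambient groups. If a locally compact group has one lattice that is finitely generated and virtually solvable of finite rank, then all of its lattices are uniform. If that lattice is a strictly ascending HNN extension of a virtually polycyclic group, then so is every other lattice. The first statement fails for amenable lattices: we construct a compactly generated amenable group with both uniform and non-uniform lattices.
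\end{abstract}

\maketitle

\section{Introduction}

Let $T_{1,n}$ be the oriented tree with one edge entering and $n\geq 2$ edges leaving each vertex, and let $X_n$ be its horocyclic product with the hyperbolic plane. The group $\BS(1,n)=\langle a,b\mid bab\inv=a^n\rangle$ is a lattice in $G_n=\Isom^+(X_n)\cong\R\rtimes\Aut(T_{1,n})$. The structure theorem of Caplinger \cite[Theorem 1]{Cap} says that every lattice in $G_n$ is (1) uniform and (2) isomorphic to some $\BS(1,n^l)$. Its proof is a computation in the explicit group $G_n$. We show that nothing needs to be known about the ambient group except that it has one lattice of the right kind.

A group has \emph{finite rank} if, for some $r$, all of its finitely generated subgroups can be generated by $r$ elements. Let $\cF$ be the class of finitely generated, virtually solvable groups of finite rank. It contains the groups $\BS(1,n)$, the polycyclic groups, and all finitely generated solvable subgroups of $\GL_d(\Q)$. An \emph{envelope} of $\Gamma$ is a locally compact group containing $\Gamma$ as a lattice, which we do not assume to be uniform. A closed subgroup $L\subset G$ is \emph{cofinite} if $G/L$ has an invariant probability measure. Following \cite{BCGM}, $G$ has \emph{property} (M) if all of its cofinite subgroups are cocompact.

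\begin{theorem}[\textbf{Uniformity theorem}]\label{thm:uniform}
Let $G$ be a locally compact group with a subgroup $\Gamma\in\cF$ whose closure is cofinite. Then $G$ has property \textup{(M)}. In particular, if $G$ is an envelope of some $\Gamma\in\cF$, then every lattice in $G$, including $\Gamma$, is uniform.
\end{theorem}

The other lattices of $G$ need not lie in $\cF$, or even be virtually solvable \cite{LB}. They do keep the form of $\Gamma$ in the following higher-dimensional version of the Baumslag-Solitar case. For an injective endomorphism $\varphi$ of a group $\Lambda$, write $\Lambda\ast_\varphi=\langle\Lambda,t\mid t\lambda t\inv=\varphi(\lambda)\rangle$, and call $[\Lambda:\varphi(\Lambda)]$ the \emph{degree} of this ascending HNN extension.

\begin{theorem}[\textbf{Structure theorem}]\label{thm:structure}
Let $\Lambda$ be virtually polycyclic, let $\Gamma=\Lambda\ast_\varphi$ have degree $n\geq2$, and let $G$ be any envelope of $\Gamma$. There is an integer $m$, of which $n$ is a power, such that every lattice $\Gamma'\subset G$ satisfies the following.
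\begin{enumerate}
\item $\Gamma'$ is uniform.
\item $\Gamma'\cong\Lambda'\ast_{\varphi'}$, where $\Lambda'$ is virtually polycyclic of the same Hirsch length as $\Lambda$, and the degree is $m^l$ for some $l\geq1$.
\end{enumerate}
\end{theorem}

Caplinger's structure theorem follows from the case $\Lambda=\Z$, $G=G_n$; see the end of Section \ref{sec:structure}.

\subsection*{Baumslag-Solitar lattices.} Bader, Furman and Sauer \cite[Problem 1.1]{BFS} ask for all envelopes of a given group. For $\BS(1,n)$, Dymarz \cite{Dym} treated the uniform ones. By Theorem \ref{thm:uniform} there are no others, so the classification in \cite{Cap} governs every envelope.

\begin{corollary}\label{cor:BS}
Let $G$ be any envelope of $\BS(1,n)$. There are $m\geq 2$ and a compact normal subgroup $C$ such that $G/C$ is a closed cocompact subgroup of $\Isom(X_m)$. For every lattice $\Gamma'\subset G$, the group $\Gamma'/(\Gamma'\cap C)$ is a lattice in $\Isom(X_m)$, and so contains some $\BS(1,m^l)$ with index at most $2$.
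\end{corollary}

\subsection*{The limits of uniformity.} Finite generation cannot be omitted from Theorem \ref{thm:uniform}, since a locally cyclic group can be a non-uniform lattice (Section \ref{sec:previous}). One might still hope to replace $\cF$ by the class of all finitely generated amenable groups. This is false.

\begin{theorem}[\textbf{Failure for amenable lattices}]\label{thm:example}
There is a compactly generated, amenable, totally disconnected locally compact group that contains both a non-uniform lattice and a uniform lattice. The uniform lattice is finitely generated and (locally finite)-by-cyclic.
\end{theorem}

We do not know whether Theorem \ref{thm:uniform} holds for finitely generated solvable groups of infinite rank, or whether the non-uniform lattice in Theorem \ref{thm:example} is finitely generated.

\subsection*{Overview.} Section \ref{sec:previous} discusses earlier work and states the results we take from it. Section \ref{sec:prelim} contains preliminaries. Theorem \ref{thm:uniform} is proved in Section \ref{sec:uniform}, Theorem \ref{thm:structure} and Corollary \ref{cor:BS} in Section \ref{sec:structure}, and Theorem \ref{thm:example} in Section \ref{sec:example}. The last section is independent of the rest.

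\section{Previous work}\label{sec:previous}

We write \emph{tdlc} for totally disconnected locally compact, and \emph{bounded} for relatively compact. A locally compact group is \emph{locally elliptic} if each compact subset lies in a compact subgroup. This property is preserved by extensions, and every locally compact group $G$ has a largest closed normal locally elliptic subgroup $\Rad(G)$ \cite{Pla}.

\subsection*{Uniform lattices and uniform envelopes.} Caplinger and Levitin \cite{CL} study groups acting geometrically on horocyclic products of negatively curved spaces. They show that such a group is an ascending HNN extension of a virtually nilpotent group or is not finitely presented. Dymarz \cite[Theorem 1]{Dym} proved that if $\BS(1,n)$ is a uniform lattice in $G$, then $G$ is, modulo a compact normal subgroup, a closed cocompact subgroup of some $\Isom(X_m)$. She has related results for certain abelian-by-cyclic groups. The closest work to ours is that of Le Boudec, from which we use two statements.

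\begin{proposition}[Le Boudec \cite{LB}]\label{prop:LB}
Let $\Gamma$ be a uniform lattice in a locally compact group $G$.
\begin{enumerate}
\item If $\Gamma$ is finitely generated and solvable of finite rank, then $G^\circ\Rad(G)$ is open in $G$.
\item If $\Gamma$ is polycyclic, then every uniform lattice in $G$ is virtually polycyclic.
\end{enumerate}
\end{proposition}

All of these results assume cocompactness. The results of \cite{BFS} allow non-uniform lattices, but exclude amenable ones.

\subsection*{Property (M)} Mostow proved (M) for solvable Lie groups. Benoist and Quint reduced the general amenable case to the totally disconnected one.

\begin{proposition}[{\cite[Proposition 3.4]{BQ}, see also \cite{BCGM}}]\label{prop:BQ}
A cofinite subgroup of an amenable locally compact group $G$ is cocompact if and only if the closure of its image in $G/G^\circ$ is cocompact.
\end{proposition}

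Bader, Caprace, Gelander and Mozes \cite{BCGM} proved (M) for amenable linear groups and for compactly generated nilpotent-by-nilpotent groups. These are hypotheses on the ambient group, and $G_n$ is neither linear in characteristic zero \cite{Cap} nor solvable. They also found a metabelian group with a non-uniform lattice $\bigoplus_i\F_{q_i}^\ast$ whenever $\sum 1/q_i<\infty$. Taking $q_i=2^{p_i}$ with distinct primes $p_i$ makes this lattice locally cyclic. Their group is not compactly generated, and we know of no earlier compactly generated amenable group without (M).

\subsection*{Methods.} Willis's theory of tidy subgroups is applied to envelopes in \cite{LB}. Its combination with bounded generation and the Bergman--Lenstra theorem, as in our Lemma \ref{lem:neutral}, appears in the work of Shalom and Willis \cite{SW}. Lemma \ref{lem:ladder} abstracts the index counting in \cite[Section 4]{Cap}. Section \ref{sec:example} starts from a tree lattice given by a graph of finite groups \cite{BL}. Tree lattices without spectral gap, a related phenomenon, were built by Bekka and Lubotzky \cite{BeL}.

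\section{Cofinite subgroups, tidy subgroups and groups of finite rank}\label{sec:prelim}

\subsection*{Cofinite subgroups.} We use the following standard facts without comment. If $L\subset H\subset G$ are closed subgroups, then $L$ is cofinite in $G$ if and only if $L$ is cofinite in $H$ and $H$ is cofinite in $G$ \cite[Lemma 1.6]{Rag}. If $H$ is cofinite and $O$ is an open subgroup, then $H\cap O$ is cofinite in $O$. An open cofinite subgroup has finite index. If $\pi:G\to G'$ is a continuous homomorphism with dense image and $H$ is cofinite, then so is $\overline{\pi(H)}$. Finally, $G$ has (M) if an open subgroup of finite index does, or if a quotient by a compact normal subgroup does.

\begin{lemma}\label{lem:extension}
Let $N\subset G$ be a closed normal subgroup and $O\supset N$ an open subgroup. If $O$ and $G/N$ have \textup{(M)}, then so does $G$.
\end{lemma}

\begin{proof}
Let $L$ be cofinite. Then $\overline{LN}$ is cocompact, and $Og\overline{LN}=OgL$ for all $g$. So $O$ has finitely many orbits in $G/L$. Each is open and has finite invariant measure, hence is compact.
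\end{proof}

\begin{lemma}\label{lem:ladder}
Let $O$ be the union of compact open subgroups $K_0\subset K_1\subset\cdots$ with $[K_{j+1}:K_j]\leq d$ for all $j$. Then $O$ has \textup{(M)}.
\end{lemma}

\begin{proof}
Let $\mu$ be an invariant probability measure on $O/L$, and put $Y_j=K_jL/L$. Every $K_j$-orbit in $Y_{j+1}$ has measure at least $\mu(Y_{j+1})/d\geq\mu(Y_0)/d>0$. So $Y_{j+1}\neq Y_j$ for only finitely many $j$.
\end{proof}

Together with Proposition \ref{prop:BQ}, these lemmas already give (M) for $G_n$, using vertex stabilizers along a ray. Our task will be to find such chains in a group that does not come with a tree.

\subsection*{Tidy subgroups.} Let $Q$ be a second countable tdlc group and let $\alpha$ be the automorphism $g\mapsto xgx\inv$, where $x$ lies in $Q$ or in a larger group normalizing $Q$. Put
\[P(x)=\{g:(\alpha^k(g))_{k\geq0}\text{ is bounded}\},\qquad U(x)=\{g:\alpha^k(g)\to1\text{ as }k\to+\infty\}.\]
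For a compact open subgroup $V$, put
\[V_\pm=\bigcap_{k\geq0}\alpha^{\pm k}(V),\qquad V_0=V_+\cap V_-,\qquad V_{++}=\bigcup_{k\geq0}\alpha^k(V_+),\qquad V_{--}=\bigcup_{k\geq0}\alpha^{-k}(V_-).\]
Then $V$ is \emph{tidy} for $x$ if $V=V_+V_-$ and the subgroups $V_{++}$ and $V_{--}$ are closed. In that case $V$ is also tidy for $x\inv$, and $V_{--}$ is locally elliptic. We need three known facts.
\begin{itemize}
\item[(T1)] Tidy subgroups exist. If $V$ is tidy, $v\in V$, and $(\alpha^k(v))_{k\geq0}$ has a bounded subsequence, then $v\in V_-$ \cite{Wil}.
\item[(T2)] If $V$ is tidy for $x$, it is tidy for every element of $Vx^kV$, $k\geq1$ \cite{Wil,CRW}.
\item[(T3)] $P(x)=(P(x)\cap P(x\inv))\,U(x)$. If $N$ is a closed $\alpha$-invariant normal subgroup, then $U(x)$ maps onto the corresponding subgroup of $Q/N$ \cite{BW}.
\end{itemize}

\begin{lemma}\label{lem:tidy}
Let $V$ be tidy for $x$.
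\begin{enumerate}
\item $V\cap P(x)=V_-$ and $V_{++}\cap P(x)=V_0$. The subgroup $P(x)$ is closed.
\item If $(\alpha^k(g))_{k\geq0}$ has a bounded subsequence, then $g\in P(x)$. If it has a subsequence in $V$, then $g\in V_{--}$.
\item If $v\in V$ and $\alpha^k(v)\in V$ for some $k\geq1$, then $\alpha(v)\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equalities in (1) follow from (T1), and a locally closed subgroup is closed. The second claim in (2) also follows from (T1). For the first, replace $g$ by a point of its orbit so that $\alpha^k(g)\in gV$ for infinitely many $k>0$. Let $d$ be one such $k$, and put $v=g\inv\alpha^d(g)\in V$. Then $\alpha^k(v)=\alpha^k(g)\inv\alpha^d(\alpha^k(g))$ is bounded along those $k$, so $v\in V_-$. Hence $\alpha^{id}(g)\in gV_-$ for all $i\geq0$. For (3), write $v=v_+v_-$. Then $\alpha^k(v_+)\in V\cap P(x\inv)=V_+$, so $\alpha(v_+)\in V_+$.
\end{proof}

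\subsection*{Groups of finite rank and their closures.} Every $\Gamma\in\cF$ has the following properties; see \cite{LR} for the first two and \cite{Kro} for the third.
\begin{itemize}
\item[(S1)] $\Gamma$ has a finite subnormal series whose factors are finite, infinite cyclic, or quasicyclic (that is, $\Z[1/p]/\Z$). So a torsion abelian section of $\Gamma$ is the sum of a finite group and finitely many quasicyclic groups.
\item[(S2)] $\Gamma$ is virtually nilpotent-by-abelian. If it has no nontrivial locally finite normal subgroup, it is virtually torsion-free.
\item[(S3)] $\Gamma=\langle\gamma_1\rangle\cdots\langle\gamma_r\rangle$ for some $\gamma_1,\dots,\gamma_r\in\Gamma$.
\end{itemize}

For the rest of this section, $H$ is a second countable tdlc group with a dense nilpotent-by-abelian subgroup $\Gamma\in\cF$. Call a quotient $F$ of two closed normal subgroups of $H$ \emph{scalar} if there are a finite extension $\mathbf k$ of some $\Q_p$, a homomorphism $\lambda:H\to\mathbf k^\ast$, and a continuous epimorphism $\epsilon:\mathbf k\to F$ with compact kernel, such that $h\epsilon(z)h\inv=\epsilon(\lambda(h)z)$.

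In this case let $\chi:H\to\Z$ be the valuation of $\lambda$, and let $F_j$ be the image of the set of elements of valuation at least $-j$. The $F_j$ are compact open subgroups that exhaust $F$, and $hF_jh\inv=F_{j-\chi(h)}$. Since $\epsilon$ is proper, $\chi$ vanishes on compact subgroups, and so on locally elliptic ones.

\begin{lemma}\label{lem:series}
$\Rad(H)$ is open. Every open normal locally elliptic subgroup $E\subset H$ has a series $1=E_0\subset\dots\subset E_r=E$ of closed normal subgroups of $H$ whose factors are compact or scalar.
\end{lemma}

\begin{proof}
Let $A\triangleleft\Gamma$ be nilpotent with $\Gamma/A$ abelian. A compact open subgroup of the nilpotent group $\overline A$ is subnormal through open subgroups, so it lies in $\Rad(\overline A)$. Thus $\overline A$ becomes discrete in $H/\Rad(\overline A)$. In this quotient all commutators lie in a discrete subgroup, so centralizers of elements are open. As $\Gamma$ is finitely generated and dense, the center is open. Hence $\Rad(H)$ is open.

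The group $E/(E\cap\overline A)$ is an open locally elliptic subgroup of the compactly generated abelian group $H/\overline A$, so it is compact. Let $(A_i)$ be the upper central series of $A$. It remains to refine each factor $F=(E\cap\overline{A_i})/(E\cap\overline{A_{i-1}})$. This group is abelian, and $\overline A$ acts trivially on it. Let $F'\subset F$ be a compact open subgroup. Since $E$ is open, $F/F'$ is a torsion abelian section of $\Gamma$. If it is finite, $F$ is compact. Otherwise it has $d\geq1$ quasicyclic $p$-summands for some prime $p$.

Let $\mathcal V$ be the $\Q_p$-vector space of continuous homomorphisms $\Q_p\to F$. The dual of $F/F'$ is an open subgroup of the dual $\widehat F$, with torsion quotient. So
\[\mathcal V\cong\Hom(\widehat F,\Q_p)\cong\Hom(\widehat{F/F'},\Q_p)\cong\Q_p^d.\]
The map $\epsilon:\mathcal V\to F$, $\epsilon(f)=f(1)$, is continuous and $H$-equivariant. The open subgroup $\epsilon\inv(F')$ contains no line, because a profinite group has no nontrivial divisible subgroup. It is therefore compact, so $\epsilon$ is proper.

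Now $H$ acts linearly on $\mathcal V$ through the abelian group $H/\overline A$. A minimal invariant subspace is thus a finite extension $\mathbf k$ of $\Q_p$ on which $H$ acts by scalars. Then $\epsilon(\mathbf k)$ is a closed scalar subgroup of $F$. Dividing by it lowers the number of quasicyclic summands, and we repeat.
\end{proof}

\begin{lemma}\label{lem:cell}
Let $E$ be as in Lemma \ref{lem:series} and $t\in H$. Then $E=P(t)U(t\inv)$, where both subgroups are computed in $E$.
\end{lemma}

\begin{proof}
By (T3) the claim is equivalent to $E=P(t)P(t\inv)$, which is symmetric in $t$ and $t\inv$. We induct on $r$. After possibly inverting $t$, the group $N=E_1$ is an increasing union of compact relatively open subgroups $N_j\triangleleft E$ with $tN_jt\inv\subset N_j$.

By induction and (T3), it suffices to show that $g\in P(t)$ whenever $gN$ has bounded forward orbit in $E/N$. That orbit topologically generates a compact subgroup. This subgroup is the image of a compact subgroup $L\subset E$ containing $g$, and $tLt\inv\subset LN$. By compactness, $tLt\inv\subset LN_j$ for some $j$. So conjugation by $t$ maps the compact group $LN_j$ into itself.
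\end{proof}

\begin{lemma}\label{lem:profinite}
Let $E$ be as in Lemma \ref{lem:series} and let $D\subset E$ be an open subgroup. Every continuous homomorphism $\pi$ from $D$ to a profinite group has cocompact kernel.
\end{lemma}

\begin{proof}
Put $D_i=D\cap E_i$. An open subgroup of $\mathbf k$ is the sum of a $\Q_p$-subspace and a compact subgroup. So each $D_i/D_{i-1}$ has a divisible cocompact subgroup. If $\pi(D_{i-1})$ is compact, this divisible subgroup maps trivially to the profinite group $\overline{\pi(D_i)}/\pi(D_{i-1})$, and so $\pi(D_i)$ is compact. By induction $\pi(D)$ is compact, and the open mapping theorem gives $D/\ker\pi\cong\pi(D)$.
\end{proof}

If $E$ is not compact, we call the first non-compact term $S$ of the series a \emph{bottom subgroup} of $E$. Taking preimages of the $F_j$ gives compact relatively open subgroups $S_j\subset S$, $j\in\Z$, with
\begin{equation}\label{eq:shift}
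S_j\subset S_{j+1},\qquad S=\bigcup_jS_j,\qquad hS_jh\inv=S_{j-\chi(h)}\quad(h\in H).
\end{equation}
If $\chi=0$, then $S/S_0$ is a divisible abelian $p$-group.

\section{Lattices in envelopes of groups of finite rank are uniform}\label{sec:uniform}

A \emph{pair} $(Q,\Gamma)$ consists of a second countable tdlc group $Q$ and a nilpotent-by-abelian subgroup $\Gamma\in\cF$ whose closure $H$ is cofinite. Any open subgroup $Q_1\supset H$ has finite index. If $\pi:Q_1\to Q'$ is a continuous homomorphism with dense image in a second countable tdlc group, then $(Q',\pi(\Gamma))$ is again a pair. We prove three statements about pairs.
\begin{enumerate}
\item $\Rad(Q)$ is open.
\item $H$ is cocompact in $Q$.
\item $Q$ has (M).
\end{enumerate}
The first two use Poincar\'e recurrence on $Q/H$ to transfer dynamical information from $H$ to $Q$. The third builds the chains needed for Lemma \ref{lem:ladder}.

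The inductions run on the following quantity. Let $\ell(Q)$ be the largest length of a chain of open subgroups $O_0\subset\dots\subset O_\ell$ of $Q$ in which every index is infinite.

\begin{lemma}\label{lem:length}
$\ell(Q)$ is finite. If $\pi:Q_1\to Q'$ is as above and the preimages of compact open subgroups are non-compact, then $\ell(Q')<\ell(Q)$.
\end{lemma}

\begin{proof}
Suppose $O\subset O'$ are open subgroups and $[\Gamma\cap O':\Gamma\cap O]$ is finite. By density $H\cap O$ has finite index in $H\cap O'$, so it is cofinite in $O'$. Then $[O':O]$ is finite. Our chain therefore meets $\Gamma$ in a chain with infinite indices.

Intersect a subgroup of $\Gamma$ with the series in (S1) and count the infinite factors. An infinite subgroup of a cyclic or quasicyclic group has finite index, so this count increases strictly along the chain. This bounds $\ell(Q)$.

A chain in $Q'$ pulls back to a chain with the same indices. Its first term is non-compact, so we can prepend a compact open subgroup.
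\end{proof}

\subsection*{Step 1: $\Rad(Q)$ is open.}

\begin{lemma}\label{lem:neutral}
Let $S_0\subset S_1\subset\cdots$ be compact normal subgroups of $H$. There are an open subgroup $Q_1\supset H$ and a compact normal subgroup $N\supset S_0$ of $Q_1$ such that the normal closure of $\bigcup S_j$ in $Q_1/N$ is discrete and is a union of finite normal subgroups.
\end{lemma}

\begin{proof}
Fix $x\in Q$. By Poincar\'e recurrence, for almost every $g\in Q$ there are infinitely many $k>0$ with $x^kg=c_kh_k$, where $h_k\in H$ and the $c_k$ are bounded. For these $k$ we have $x^kgS_jg\inv x^{-k}=c_kS_jc_k\inv$. So $gS_jg\inv\subset P(x)$ by Lemma \ref{lem:tidy}(2). Since $P(x)$ is closed, this holds for all $g$.

Let $D$ be the closed normal subgroup of $Q$ generated by the $S_j$. We have shown that $D\subset P(x)\cap P(x\inv)$ for every $x$. If $V$ is tidy for $x$, then $D\cap V=D\cap V_0$. So every $x\in Q$ normalizes a compact open subgroup of $D$.

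Fix a compact open subgroup $L\subset D$. The submultiplicative function $x\mapsto[L:L\cap xLx\inv]$ is then bounded on each cyclic subgroup, and by (S3) it is bounded on $\Gamma$. The theorem of Bergman and Lenstra \cite{BerL} says that such a bound yields a $\Gamma$-invariant subgroup of $D$ commensurate with $L$. Its closure $L'$ is compact and open in $D$. Since $D$ is normal in $Q$, the normalizer $Q_1$ of $L'$ is open, and it contains $H$.

The normal subgroup $D/L'$ of $Q_1/L'$ is discrete. So the image of $S_j$ is finite and has an open normalizer. This normalizer contains the image of $H$ and hence has finite index. By Dietzmann's lemma, a finite conjugation-invariant set of torsion elements generates a finite group. Thus the normal closure of $S_j$ in $Q_1/L'$ is finite. Take $N$ to be the preimage of the normal closure of $S_0$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $S$ be a bottom subgroup of $\Rad(H)$. There is a compact open subgroup $K\subset Q$ such that $\langle K,S\rangle$ is locally elliptic.
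\end{lemma}

\begin{proof}
If $\chi=0$, this follows from Lemma \ref{lem:neutral}. Otherwise choose $\gamma\in H$ with $\chi(\gamma)>0$. Apply Lemma \ref{lem:neutral} to the compact normal subgroup $\bigcap S_j$ of $H$ and pass to $Q_1/N$. This preserves \eqref{eq:shift}, and lets us assume $\bigcap S_j=1$.

Let $V$ be tidy for $\gamma$, and reindex so that $S_0\subset V$. Choose $1\neq s\in S_0$. By \eqref{eq:shift}, $s$ is not in the closed subgroup $P(\gamma\inv)$. So there is an open subgroup $K\subset V$ with
\begin{equation}\label{eq:escape}
gsg\inv\notin P(\gamma\inv)\qquad\text{for all }g\in K.
\end{equation}

Let $Y=KH/H$ and $y=gH$ with $g\in K$. Call $k\in\Z$ a \emph{return time} of $y$ if $\gamma^ky\in Y$. In that case write $\gamma^kg=g_kh_k$ with $g_k\in K$ and $h_k\in H$, and put $c(k,y)=\chi(h_k)$. This is well defined because $\chi$ vanishes on $K\cap H$. It satisfies $c(k+k',y)=c(k,y)+c(k',\gamma^ky)$, and
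\begin{equation}\label{eq:conj}
\gamma^k(gS_jg\inv)\gamma^{-k}=g_kS_{j-c(k,y)}g_k\inv.
\end{equation}
By \eqref{eq:escape}, \eqref{eq:conj} and Lemma \ref{lem:tidy}(2), for each $R$ only finitely many negative return times have $c(k,y)\geq-R$.

Consequently, if $c(\cdot,y)$ is bounded above, there is an earliest return time at which it attains its maximum. The points for which this time is $0$ form a Borel set meeting each $\gamma$-orbit at most once. Since $Q/H$ has finite invariant measure, this set is null, and so are its $\gamma$-translates. Hence for almost every $g\in K$, the function $c(\cdot,gH)$ is unbounded above on positive return times.

For such $g$ and any $j$, the group in \eqref{eq:conj} lies in $V$ for infinitely many $k>0$. So $gSg\inv\subset V_{--}$ by Lemma \ref{lem:tidy}(2). As $V_{--}$ is closed, this holds for every $g\in K$. The closed subgroup $T$ generated by the $K$-conjugates of $S$ is therefore locally elliptic, and so is $\langle K,S\rangle=KT$.
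\end{proof}

\begin{proposition}\label{prop:open}
For every pair, $\Rad(Q)$ is open.
\end{proposition}

\begin{proof}
It suffices to prove this for an open subgroup of finite index, as one sees by passing to its normal core. We induct on $\ell(Q)$. Let $E=\Rad(H)$, which is open in $H$.

Suppose $E$ is compact. By Lemma \ref{lem:neutral}, it lies in a compact normal subgroup $N$ of some open $Q_1\supset H$. Then $HN/N\cong H/E$ is a lattice in $Q_1/N$. It is a quotient of $\Gamma$, and by (S2) its finite subgroups have bounded order. The orbits of a compact open subgroup on $Q_1/HN$ thus have measure bounded below, so the lattice is uniform. Proposition \ref{prop:LB}(1) shows that $\Rad(Q_1/N)$ is open, and hence so is $\Rad(Q_1)$.

Suppose $E$ is not compact, and let $S$ be a bottom subgroup. By Lemmas \ref{lem:local} and \ref{lem:length}, we can choose $K$ so that $O=\langle K,S\rangle$ is locally elliptic and $\langle K',S\rangle$ has finite index in $O$ for every open subgroup $K'\subset K$. For $h\in H$ we have
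\[O\cap hOh\inv\supset\langle K\cap hKh\inv,S\rangle.\]
So the commensurator $Q_1$ of $O$ is an open subgroup containing $H$.

Let $Q'$ be the Schlichting completion, that is, the closure of the image of $Q_1$ in the symmetric group of $Q_1/O$. It is a second countable tdlc group. The preimages of its compact open subgroups are commensurate with $O$, so they are non-compact and locally elliptic. By Lemma \ref{lem:length} and induction, $\Rad(Q')$ is open. Its preimage is an open normal locally elliptic subgroup of $Q_1$.
\end{proof}

\subsection*{Step 2: $H$ is cocompact.}

Put $W=\Rad(Q)$ and $E=H\cap W$, and let $o\in Q/H$ be the base point. Since $W$ is open and normal, every element of $Q$ has a tidy subgroup inside $W$.

\begin{lemma}\label{lem:invariant}
If $t\in H$ and $V\subset W$ is tidy for $t$, then $tVo=Vo$.
\end{lemma}

\begin{proof}
Let $\alpha$ be conjugation by $t$. By Poincar\'e recurrence, for almost every $v\in V$ there are $k\geq1$ and $v'\in V$ with $v't^kv\in H$. Then $e=v'\alpha^k(v)$ lies in $E$. Since $V\alpha^k(V)=V_-\alpha^k(V_+)$, Lemma \ref{lem:cell} gives two factorizations
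\[e=yx=pu,\qquad y\in V_-,\quad x\in\alpha^k(V_+),\quad p\in E\cap P(t),\quad u\in E\cap U(t\inv).\]
As $U(t\inv)\subset V_{++}$, the element $y\inv p=xu\inv$ lies in $P(t)\cap V_{++}=V_0$. Hence $p\in V_-$ and $u\in\alpha^k(V_+)$.

Put $w=v\,\alpha^{-k}(u)\inv$. Then $w\in V$, $wo=vo$, and $\alpha^k(w)=(v')\inv p\in V$. By Lemma \ref{lem:tidy}(3), $\alpha(w)\in V$, so $tvo=\alpha(w)o\in Vo$. Thus $tVo\subset Vo$ up to a null set. Both sets are compact and open, and they have the same measure, so they are equal.
\end{proof}

\begin{proposition}\label{prop:cocompact}
For every pair, $Q/H$ is compact.
\end{proposition}

\begin{proof}
Let $\gamma\in\Gamma$, let $V\subset W$ be tidy for $\gamma$, and let $Y=Vgo$ be any $V$-orbit. By recurrence, some $t\in V\gamma^kV$ with $k\geq1$ lies in $gHg\inv$. By (T2), $V$ is tidy for $t$. Lemma \ref{lem:invariant}, applied to the pair $(Q,g\Gamma g\inv)$, gives $tY=Y$. Hence $\gamma^kY=Y$.

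A bounded set $C\subset Q/H$ meets only finitely many $V$-orbits, so $\langle\gamma\rangle C$ is bounded. By (S3), $\Gamma C$ is bounded, and so is $HC$.

Fix a compact open subgroup $K$ and put $A=HKo$, a bounded open set. Since $Q/H$ has finite measure, there is a finite maximal family of disjoint translates $g_1A,\dots,g_rA$. For any $g\in Q$, the set $gA$ meets some $g_iA$. This gives $g\in g_iHKHKH$, and so $go\in g_iHKA$. The set $HKA$ is bounded, so $Q/H$ is compact.
\end{proof}

\subsection*{Step 3: $Q$ has property (M)}

\begin{proposition}\label{prop:M}
For every pair, $Q$ has \textup{(M)}.
\end{proposition}

\begin{proof}
We induct on $\ell(Q)$. Passing to finite index, assume $Q=WH$. If $W$ is compact, then $Q/W$ is discrete and we are done. Otherwise $E$ is non-compact, since it is cocompact in $W$ by Step 2. Let $S$ be a bottom subgroup of $E$.

We will find a non-compact closed normal subgroup $B$ and a compact open subgroup $K$ such that Lemma \ref{lem:ladder} applies to $KB$. Then $Q/B$ has (M) by Lemma \ref{lem:length} and induction, and Lemma \ref{lem:extension} finishes the proof.

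\smallskip
\noindent\emph{Case 1: $\chi\neq0$.} Each $S_j$ is normal in $E$, and $E$ is cocompact in $W$. So the $W$-conjugates of $S_j$ form a bounded set, and they topologically generate a compact normal subgroup $N_j$ of $W$. We have $hN_jh\inv=N_{j-\chi(h)}$ for $h\in H$. Hence $B=\overline{\bigcup N_j}$ is normal in $Q$.

Choose $\gamma\in H$ with $c=\chi(\gamma)>0$, and let $K\subset W$ be tidy for $\gamma$. Since $B\subset P(\gamma)$, the group $L=B\cap K=B\cap K_-$ satisfies $\gamma L\gamma\inv\subset L$. The compact open subgroups $L_j=LN_{cj}$ of $B$ therefore satisfy $L_j\subset L_{j+1}\subset\gamma\inv L_j\gamma$. So
\[[KN_{c(j+1)}:KN_{cj}]=[L_{j+1}:L_j]\leq[\gamma\inv L_j\gamma:L_j].\]
The last index is the factor by which conjugation by $\gamma\inv$ scales the Haar measure of $B$, so it does not depend on $j$. The union of the groups $KN_{cj}$ is open, hence closed, and so equals $KB$.

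\smallskip
\noindent\emph{Case 2: $\chi=0$.} Apply Lemma \ref{lem:neutral} to $(S_j)_{j\geq0}$ and replace $Q$ by $Q_1/N$. Now $S$ is an infinite divisible abelian $p$-group. Its normal closure $B$ is discrete and is a union of finite normal subgroups. A divisible group acts trivially on a finite group, so every conjugate of $S$ centralizes $B$. Thus $B$ is a divisible abelian $p$-group.

Let $K\subset\Rad(Q)$ be a compact open subgroup, and put $D=H\cap KB$. This group is cofinite in $KB$ and is an open subgroup of $H\cap\Rad(Q)$. Lemma \ref{lem:profinite}, applied to $D\to KB/B$, shows that the normal subgroup $H\cap B$ is cocompact in $D$. So $H\cap B$ is cofinite in $KB$, hence in $B$, and it has finite index in $B$. As $B$ is divisible, $B\subset H$.

A finite subgroup of $H$ lies in a compact open subgroup of $H$ and embeds in a finite quotient of it. That quotient is a section of $\Gamma$. So $B$ has finite rank, and $B\cong(\Z[1/p]/\Z)^d$ for some $d$. Let $B_j$ be its $p^j$-torsion subgroup. The compact open subgroups $KB_j$ exhaust $KB$, with successive indices at most $p^d$.
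\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
The group $G$ is amenable, since it has an amenable cofinite subgroup. It is compactly generated, since a compactly generated open subgroup containing $\Gamma$ has finite index. By the Kakutani--Kodaira theorem, $G/G^\circ$ has a compact normal subgroup with second countable quotient $Q$. By (S2), the image of a finite-index subgroup of $\Gamma$ forms a pair with $Q$. So $Q$ has (M) by Proposition \ref{prop:M}, and hence so does $G/G^\circ$. Proposition \ref{prop:BQ} gives (M) for $G$.
\end{proof}

The same reduction and Proposition \ref{prop:open} show that $\Rad(G/G^\circ)$ is open.

\section{Lattices in envelopes of ascending HNN extensions}\label{sec:structure}

Let $\Gamma=\Lambda\ast_\varphi$ and $G$ be as in Theorem \ref{thm:structure}. Put $\Gamma_0=\bigcup_{j}t^{-j}\Lambda t^j$, so that $\Gamma=\Gamma_0\rtimes\langle t\rangle$. The group $\Gamma_0$ has finite rank. For suitable $e$, its $e$-th powers generate a solvable subgroup of finite index, because this is true of $\Lambda$. So $\Gamma\in\cF$, and part (1) follows from Theorem \ref{thm:uniform}.

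Theorem \ref{thm:uniform} and Proposition \ref{prop:LB}(2) also give the following.
\begin{itemize}
\item[($\ast$)] All lattices in an envelope of a virtually polycyclic group are virtually polycyclic. They are quasi-isometric to one another, so they have the same Hirsch length \cite{Sau}.
\end{itemize}

We will use a standard observation about a group $J$ acting on a tree and fixing an end. The change in height away from that end is a homomorphism $h:J\to\Z$, and each element of $\ker h$ fixes a ray to the end. Suppose $\tau\in J$ has the least positive height and $v$ is a vertex on its axis. Then $\tau J_v\tau\inv\subset J_v$ and $\ker h=\bigcup_j\tau^{-j}J_v\tau^j$. So $J$ is an ascending HNN extension of $J_v$ with stable letter $\tau$.

\subsection*{Step 1: commensurated polycyclic subgroups of $\Gamma$.}

Let $\Delta\subset\Gamma$ be virtually polycyclic and commensurated by a finite-index subgroup of $\Gamma$. We claim that $\Delta\subset\Gamma_0$.

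Consider the action of $\Gamma$ on its Bass-Serre tree $T_{1,n}$, and suppose $\delta\in\Delta\setminus\Gamma_0$. The group $\Delta\cap\Gamma_0$ is finitely generated, so it fixes a ray to the fixed end. It is normalized by $\delta$, so it fixes the axis of $\delta$. Taking $\delta$ of least positive height, we see that $\Delta$ preserves this axis. The axis depends only on the commensurability class of $\Delta$, so it is preserved by a finite-index subgroup of $\Gamma$. This is impossible, because such a subgroup acts cocompactly and $n\geq2$.

Being finitely generated, $\Delta$ lies in some $t^{-j}\Lambda t^j$. In particular $\Delta\cap\Lambda$ has finite index in $\Delta$.

\subsection*{Step 2: a commensurated open subgroup of $G$.}

Let $\widetilde W\subset G$ be the preimage of $\Rad(G/G^\circ)$, an open normal subgroup. It is a union of preimages $U$ of compact open subgroups of $G/G^\circ$, and each such $U$ is commensurated by $G$. Closed solvable subgroups of almost connected groups are compactly generated \cite{HN}, so $\Gamma\cap U$ is virtually polycyclic. By Step 1, $\Gamma\cap\widetilde W\subset\Gamma_0$. Thus $G_0=\widetilde W\Gamma_0$ is an open normal subgroup of the finite-index subgroup $G_1=\widetilde W\Gamma$, and $\Gamma\cap G_0=\Gamma_0$.

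Let $O\subset G_0$ be a compactly generated open subgroup containing $\Lambda$. The uniform lattice $\Gamma\cap O$ of $O$ is finitely generated and lies in $\Gamma_0$, so it contains $\Lambda$ with finite index. Hence $\Lambda$ is a uniform lattice in $O$. It follows that $O$ has finite index in every larger compactly generated subgroup of $G_0$. So $O$ is commensurated by $G_1$.

Now let $g\in G$ be arbitrary. The lattice $\Gamma\cap gOg\inv$ of $gOg\inv$ is virtually polycyclic by ($\ast$), and it is commensurated by $\Gamma\cap gG_1g\inv$. By Step 1 it is virtually contained in $\Lambda$. So the open subgroup $O\cap gOg\inv$ is cofinite in $gOg\inv$, and has finite index in it. Therefore $G$ commensurates $O$.

\subsection*{Step 3: the action on a tree.}

Let $\widehat G$ be the Schlichting completion of $G$ with respect to $O$. The group $\Gamma$ acts both on a Cayley-Abels graph of $\widehat G$ and on $T_{1,n}$. Both graphs are connected and locally finite, and both actions have finitely many orbits and stabilizers commensurate with $\Lambda$. So the two graphs are quasi-isometric. A compactly generated tdlc group quasi-isometric to a tree acts properly and cocompactly on a locally finite tree \cite{KM}. Our tree has infinitely many ends and $\widehat G$ is amenable, so $\widehat G$ fixes an end.

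By the observation above, $G$ is an ascending HNN extension of an open subgroup commensurate with $O$. Its degree $m$ is finite, and $m\geq2$ because $G$ preserves no line. So $G$ acts vertex-transitively on $T_{1,m}$, with stabilizers commensurate with $O$.

\begin{proof}[Proof of Theorem \ref{thm:structure}, part (2)]
A lattice $\Gamma'$ is uniform, so it contains an element of positive height on $T_{1,m}$. Let $t'\in\Gamma'$ have the least positive height $l$, and let $v$ be a vertex on its axis. Then $\Gamma'$ is an ascending HNN extension of $\Lambda'=\Gamma'\cap G_v$. This is a lattice in $G_v$, as is a finite-index subgroup of $\Lambda$. By ($\ast$), $\Lambda'$ is virtually polycyclic of the same Hirsch length as $\Lambda$.

Since $G$ is unimodular, the covolume of $t'\Lambda'(t')\inv$ in $G_{t'v}$ equals that of $\Lambda'$ in $G_v$. Hence
\[[\Lambda':t'\Lambda'(t')\inv]=[G_v:G_{t'v}]=m^l.\]
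The same computation for $t\in\Gamma$ gives $n=m^{h(t)}$, because the relative index of a subgroup and its $t$-conjugate depends only on the commensurability class of the subgroup.
\end{proof}

For $G=G_n$ the tree is $T_{1,n}$, and we recover Caplinger's statement as follows. The elements of $\Lambda'$ with trivial translation part form a finite normal subgroup $F$ with $\Lambda'/F\cong\Z$. We have $t'F(t')\inv\subset F$, so $F$ is normal in $\Gamma'$. Its fixed set is a $\Gamma'$-invariant subtree, which by cocompactness is the whole tree. Thus $F=1$ and $\Gamma'\cong\BS(1,n^l)$.

\begin{proof}[Proof of Corollary \ref{cor:BS}]
By Theorem \ref{thm:uniform}, $\BS(1,n)$ is uniform in $G$, so Dymarz's theorem provides $C$ and $m$. Again by Theorem \ref{thm:uniform}, $\Gamma'$ is uniform, so its image is a uniform lattice in $\Isom(X_m)$. Its intersection with $G_m$ has index at most $2$ and is isomorphic to some $\BS(1,m^l)$.
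\end{proof}

\section{A compactly generated amenable group with a non-uniform lattice}\label{sec:example}

We first build a non-uniform tree lattice whose quotient graph branches more and more rarely toward infinity. The sparse branching then forces the ambient group to act on the homogeneous space through an amenable quotient.

\subsection*{Step 1: a graph of finite groups.}

Let $V=\F_2[[u]]\times\F_2[[u]]$, a compact abelian group of exponent $2$. Define two subgroups of index $2$ and an isomorphism between them:
\[V'=\{(f,g):g(0)=0\},\qquad V''=\{(f,g):f(0)=0\},\qquad\alpha:V'\to V'',\quad\alpha(f,g)=(uf,u\inv g).\]
Let $\widetilde Q=\langle V,t\mid txt\inv=\alpha(x),\ x\in V'\rangle$. This is a compactly generated tdlc group in which $V$ is a compact open subgroup.

Put $e(a,b)=(u^a,u^b)$. For $m\geq1$ and $0\leq j\leq m$, define a subgroup of order $2^m$ by
\[A_{m,j}=\big\langle\,e(a,m-a)\ \ (0\leq a<j),\quad e(a,m-1-a)\ \ (j\leq a<m)\,\big\rangle.\]
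List these groups as $Z_1,Z_2,\ldots$ in the order $A_{1,0},A_{1,1},A_{2,0},A_{2,1},A_{2,2},\ldots$. Then $A_{m,m}=Z_{p_m}$, where $p_m=m(m+3)/2$. Let $\sigma$ exchange the two factors of $V$, and put $Z_{1-i}=\sigma(Z_i)$ for $i\geq1$.

Let $\mathcal D$ be the directed graph with vertex set $\Z$ and edges
\[i\to i+1\quad(i\in\Z),\qquad p_m\to1-p_m\quad(m\geq1).\]

\begin{lemma}\label{lem:graph}
For every edge $i\to i'$ we have $\alpha(Z_i\cap V')=Z_{i'}\cap V''$. Moreover, $Z_i\subset V'$ exactly when two edges leave $i$, and $Z_i\subset V''$ exactly when two edges enter $i$.
\end{lemma}

\begin{proof}
Exactly one of the listed generators of $A_{m,j}$ lies outside $V''$, namely the one with $a=0$. If $j<m$, exactly one lies outside $V'$, namely $e(m-1,0)$. If $j=m$, none does. With the symmetry $\sigma$, this proves the second claim.

Each intersection is generated by the remaining generators, and $\alpha(e(a,b))=e(a+1,b-1)$ for $b\geq1$. This gives $\alpha(A_{m,j}\cap V')=A_{m,j+1}\cap V''$ for $j<m$, and
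\[\alpha(A_{m,m})=\langle e(a,m-a)\ \ (1\leq a\leq m)\rangle=A_{m+1,0}\cap V''=\sigma(A_{m,m}).\]
These equalities cover all edges leaving positive vertices. The edges $i\to i+1$ with $i<0$ follow by applying $\sigma$, which exchanges $V'$ with $V''$ and $\alpha$ with $\alpha\inv$. For the edge $0\to1$, both intersections are trivial.
\end{proof}

\subsection*{Step 2: two homogeneous spaces.}

Let $\Omega=\bigsqcup_{i\in\Z}V/Z_i$. Give $V/Z_i$ the $V$-invariant measure of mass $1/|Z_i|$. The total mass is $2\sum_{m\geq1}(m+1)2^{-m}=6$.

By Lemma \ref{lem:graph}, we can match the $V'$-orbits in $V/Z_i$ with the edges leaving $i$, and the $V''$-orbits with the edges entering $i$. For an edge $i\to i'$, the two associated orbits are copies of $V'/(Z_i\cap V')$ and $V''/(Z_{i'}\cap V'')$. Both have mass $1/(2|Z_i\cap V'|)$. Let $t$ map the first to the second by an $\alpha$-equivariant homeomorphism.

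This defines a continuous measure-preserving action of $\widetilde Q$ on $\Omega$. It is transitive because $\mathcal D$ is connected. The same construction, applied to one vertex with two loops and the trivial subgroup of $V$, gives a transitive measure-preserving action on $\Omega_\ast=V$.

Let $N$ be the kernel of the action on $\Omega\sqcup\Omega_\ast$, and put $Q=\widetilde Q/N$. Point stabilizers meet $V$ in finite groups, so they are discrete in $\widetilde Q$ and in $Q$. The stabilizer in $Q$ of a point of $\Omega$ is a non-uniform lattice. The stabilizer $\Gamma_\ast$ of a point of $\Omega_\ast$ is a uniform lattice, and so is finitely generated.

\subsection*{Step 3: $Q$ is amenable.}

\begin{lemma}\label{lem:compact}
For each $k\geq1$, the group $J_k=\langle t^{-i}Vt^i:0\leq i\leq k\rangle$ has compact image in $Q$.
\end{lemma}

\begin{proof}
Let $\sim$ be the equivalence relation on $\Z$ generated by $p_m-i\sim-p_m-i$, for $m\geq1$ and $0\leq i<k$. For $m>k$, each of the intervals $(\pm p_m-k,\pm p_m]$ is disjoint from all the other intervals of this form, since $p_m-p_{m-1}=m+1$. So all but finitely many integers lie in classes of size at most $2$. Hence the classes have bounded size.

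Write $s(\omega)=i$ when $\omega\in V/Z_i$. The sequence $s(t^i\omega)$ is a directed path in $\mathcal D$, so $s(\omega)\sim s(t^i\omega)-i$ for $0\leq i\leq k$. The group $t^{-i}Vt^i$ preserves $s(t^i\omega)$. Therefore $J_k$ preserves the class of $s(\omega)$, and each $J_k$-orbit consists of a bounded number of $V$-orbits.

The compact open subgroup $C=\bigcap_{i=0}^kt^{-i}Vt^i$ is central in $J_k$, and $J_k/C$ is finitely generated. Each $J_k$-orbit in $\Omega\sqcup\Omega_\ast$ consists of a bounded number of $C$-orbits. A finitely generated group has only finitely many actions on sets of bounded size. So the subgroup $J\subset J_k$ that preserves every $C$-orbit has finite index.

On each $C$-orbit, $J$ commutes with the transitive abelian group $C$, and so acts by elements of $C$. The image of $J$ in $Q$ is therefore abelian of exponent $2$. It is generated by the image of $C$ and finitely many further elements, so it is compact.
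\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
By Lemma \ref{lem:compact}, the images of the groups $t^kJ_{2k}t^{-k}$ form an increasing chain of compact open subgroups of $Q$. Their union $W$ is open, normal and locally elliptic, and $Q/W$ is cyclic. Hence the compactly generated group $Q$ is amenable. Step 2 provides the two lattices. Finally, the discrete subgroup $\Gamma_\ast\cap W$ is locally finite, so $\Gamma_\ast$ is (locally finite)-by-cyclic.
\end{proof}

\end{document}
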